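\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\tef}{transcendental entire function}
\newcommand{\nhd}{neighbourhood}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Wandering components of the bounded orbit set]{Wandering components of the\\ bounded orbit set of an entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the solution of the Branner--Hubbard conjecture, every wandering component of the filled Julia set of a polynomial is a singleton. Osborne asked whether this theory extends to the set $K(f)$ of points with bounded orbit under a \tef\ $f$. We show that it does not. We construct \tef s for which $K(f)$ has uncountably many wandering components that are not singletons. Such functions are dense among all entire functions, and can be chosen without critical points. We also find an exponential map for which every periodic continuum is a singleton, although $K(f)$ is not totally disconnected.
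\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $f$ be an entire function, with iterates $f^n$, $n\in\N$. We write $F(f)$ for the Fatou set, on which the iterates form a normal family, $J(f)$ for its complement, the Julia set, and $I(f)$ for the set of points whose orbits tend to infinity. Background on these sets can be found in \cite{B, Mil}.

Our subject is the \textit{bounded orbit set}
\[ K(f)=\{z\in\C : (f^n(z))_{n\in\N} \text{ is bounded}\}. \]
Each component $K$ of $K(f)$ determines a sequence of components $K_n\supset f^n(K)$. We call $K$ \textit{periodic} if $K_n=K$ for some $n\in\N$, and \textit{wandering} if the $K_n$ are all different. By a \textit{continuum} we mean a non-empty compact connected set, possibly a singleton. A continuum $C$ is \textit{periodic} if $f^n(C)\subset C$ for some $n\in\N$.

When $f$ is a non-linear polynomial, $K(f)$ is the filled Julia set. Branner and Hubbard \cite{BH} conjectured that this is totally disconnected exactly when no periodic component contains a critical point. The conjecture was proved by Qiu and Yin \cite{QY} and by Kozlovski and van Strien \cite{KvS}. In fact, a component of $K(f)$ is a singleton unless it is eventually mapped to a periodic component containing a critical point \cite{QY}. Polynomials therefore have the following two properties.
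\begin{itemize}
\item[(W)] Every wandering component of $K(f)$ is a singleton.
\item[(P)] If every periodic continuum is a singleton, then $K(f)$ is totally disconnected.
\end{itemize}

Osborne used polynomial-like restrictions to carry the theorem of Qiu and Yin over to \tef s whose fast escaping set has a spider's web structure \cite[Theorem 1.5]{O1}. In \cite{O2} he raised the question of a Branner--Hubbard theorem for \tef s in general. He proved one for \textit{strongly polynomial-like} functions, a class which includes all \tef s of order less than $1/2$. For these functions (W) holds, and only countably many components of $K(f)$ can fail to be singletons \cite[Theorem 1.4 and Corollary 1.5]{O2}. In general, an asymptotic value can take the place of a critical point. For example, $z\mapsto e^z/4$ has no critical points and its bounded orbit set is connected. The substance of the question is therefore whether (W) and (P), which do not mention critical points, remain true.

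Recent work shows that the bounded orbits of entire functions behave in important respects like those of polynomials. Ye \cite{Ye}, Prochorov, Rempe and Waterman \cite{PRW}, and Drach, Pardo-Sim\'on and U\v{c}akar \cite{DPU} have proved that no wandering domain meets $K(f)$. Lim \cite{Lim} has shown that a wandering continuum in $J(f)$ has zero area if its orbit is bounded and eventually avoids the singular set. Wandering continua of very general shapes are constructed in \cite{EMR, MRW}, but their orbits are unbounded. Some polynomials also have wandering continua that are not singletons (see \cite{Mil2, So}), but these lie in components of $K(f)$ that are eventually periodic.

In this paper, we show that both (W) and (P) fail for \tef s. We now describe the sections in turn, stating the results as we reach them.

Section \ref{prelim} collects the facts that we need about plane topology, approximation and Siegel discs.

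In Section \ref{nested}, we use repeated satellite bifurcations to produce invariant sets of the following kind. Suppose that $1=Q_0<Q_1<\cdots$ are integers, each dividing the next, and let $\Sigma$ be the inverse limit of the groups $\Z/Q_n\Z$. An \textit{adding machine of continua} for $f$ is a family $(\Lambda_x)_{x\in\Sigma}$ of disjoint continua such that:
\begin{itemize}
\item $\bigcup_{x\in\Sigma}\Lambda_x$ is compact;
\item $f(\Lambda_x)\subset\Lambda_{x+1}$, for $x\in\Sigma$; and
\item uncountably many of the $\Lambda_x$ are not singletons.
\end{itemize}
The use of such bifurcations goes back to the quadratic examples of Douady and Sullivan; see \cite{Mil2, So}. In those examples, all the continua lie in a single component of $K(f)$.

The main difficulty is to place the $\Lambda_x$ in different components of $K(f)$, and this is the purpose of Sections \ref{separating} and \ref{escaping}. In Section \ref{separating} we construct curves that separate the components of the set of points whose orbits stay in a given disc. In Section \ref{escaping} we show that these curves can be made to escape, by a change in the function that is arbitrarily small on the disc. Approximation theory was first used to build dynamical examples by Eremenko and Lyubich \cite{EL}, and separating curves that are sent into a trap appear in \cite{MRW}. In our setting the curves have to cross a region where the function is already essentially fixed, so their orbits cannot be prescribed freely.

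In Section \ref{wandering}, we combine these constructions to prove our main results.

\begin{theorem}
\label{main}
There is a \tef\ $f$, with no critical points, such that $K(f)$ has uncountably many wandering components that are not singletons. These components lie in $J(f)$.
\end{theorem}

\begin{theorem}
\label{dense}
Every entire function is a locally uniform limit of \tef s $f$ for which $K(f)$ has uncountably many wandering components that are not singletons.
\end{theorem}

Both are consequences of the following more precise statement.

\begin{theorem}
\label{precise}
Let $h$ be an entire function with no critical points on the circle $\{|z|=r\}$, where $r>0$, and let $\eps>0$. Then there is a \tef\ $f$, with an adding machine of continua $(\Lambda_x)_{x\in\Sigma}$, such that:
\begin{enumerate}[(a)]
\item $|f(z)-h(z)|<\eps$ and $|f'(z)-h'(z)|<\eps$, for $|z|\leq r$;
\item $f'(z)\neq0$, for $|z|>r$;
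\item if $x\neq y$, then $\Lambda_x$ and $\Lambda_y$ lie in different complementary components of some closed subset of $I(f)\cap F(f)$.
\end{enumerate}
\end{theorem}

Finally, in Section \ref{exponential}, we show that (P) fails already in the exponential family.

\begin{theorem}
\label{expthm}
There exists $\lambda\neq0$ such that $f(z)=\lambda e^z$ has an adding machine of continua, while every periodic continuum of $f$ is a single repelling periodic point. In particular, $K(f)$ is not totally disconnected.
\end{theorem}

Note that Theorems \ref{main} and \ref{expthm} concern different functions. The proof of the first gives no control over the periodic components of $K(f)$, and the proof of the second does not identify the components of $K(f)$. We do not know whether $K(f)$ can fail to be totally disconnected when all of its periodic \textit{components} are singletons.

\section{Preliminary material}
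\label{prelim}

We write $D(a,r)$ for the open disc with centre $a$ and radius $r$, and $D_r=D(0,r)$. The letter $A$, with or without a subscript, always denotes a closed disc centred at $0$. A compact set $E$ is \textit{full} if its complement is connected, and $\widetilde E$ is the union of $E$ and its bounded complementary components. A closed set $S$ \textit{separates} two points \textit{in} $A$ if they lie in different components of $A\setminus S$. For an entire function $f$, we put
\[ X_k(f,A)=\{z: f^j(z)\in A \text{ for } 0\leq j\leq k\}, \qquad X(f,A)=\bigcap_{k\geq0}X_k(f,A). \]
These compact sets are full, by the maximum principle.

We use two classical results of plane topology \cite{New}. First, two different components of a compact set can be separated by a simple closed polygon that does not meet the set. The second is \textit{Janiszewski's theorem}: if two closed subsets of $\widehat\C$ have connected intersection, and neither separates the points $x$ and $y$, then their union does not separate $x$ and $y$.

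A \textit{tail} is a simple polygonal line consisting of finitely many segments followed by a radial half-line. A \textit{tail at} $\zeta\in\partial A$ is a tail that starts at $\zeta$ with a radial segment and has no other point in $A$.

\begin{lemma}
\label{tails}
Let $S\subset A$ be compact, with $S\cap\partial A$ finite, and let $S_*$ be the union of $S$ with disjoint tails, one at each point of $S\cap\partial A$. If $S$ separates $x$ and $y$ in $A$, then $S_*$ separates them in $\C$, and hence in every larger disc.
\end{lemma}

\begin{proof}
Suppose that a polygonal path joins $x$ to $y$ in $\C\setminus S_*$. Each of its finitely many excursions from $A$ lies in one of the regions into which the tails divide $\C\setminus\inter A$. Such a region meets $\partial A$ in a connected set disjoint from $S$. So each excursion can be replaced by an arc of $\partial A\setminus S$.
\end{proof}

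Next, we need a form of Runge's theorem that controls critical points. The device of approximating the logarithm of the derivative is due to Gunning and Narasimhan \cite{GN}; see also \cite{PR}.

\begin{lemma}
\label{runge}
Let $E\supset\overline D_r$ be compact and full, and let $g$ be holomorphic near $E$, with no critical points in $E\setminus D_r$. Let $Z\subset E\setminus D_r$ be finite, and let $R>r$ and $\eps>0$. Then there is a polynomial $P$, with no critical points in $\overline D_R\setminus D_r$, such that $|P-g|<\eps$ on $E$, and $P=g$ and $P'=g'$ on $Z$.
\end{lemma}

\begin{proof}
Choose $r_1<r$ and a full compact \nhd\ $E_1$ of $E$ such that $g$ is holomorphic near $E_1$ and has no critical points in $E_1\setminus D_{r_1}$. We claim that $g$ is the uniform limit on $E_1$ of polynomials $h_n$ with no critical points in $\overline D_{R+1}\setminus D_{r_1}$.

By Runge's theorem, it is enough to prove this when $g$ is a polynomial. Join the critical points of $g$ outside $E_1$ to infinity by disjoint polygonal lines that avoid $E_1$. In the simply connected complement $\Omega$ of these lines we have $g'=pe^u$, where $u$ is holomorphic and $p$ is a polynomial with all its zeros in $D_{r_1}$. If polynomials $u_n$ tend to $u$ locally uniformly in $\Omega$, then the entire functions $g(0)+\int_0^z pe^{u_n}$ tend to $g$ there, and have no critical points outside $D_{r_1}$. Their Taylor polynomials of sufficiently high degree prove the claim.

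Near each point of $Z$ there is, for large $n$, a branch of $h_n^{-1}\circ g$ that tends to the identity as $n\to\infty$. By Hermite interpolation, there are polynomials $\psi_n$ of bounded degree, tending to the identity, with the same values and derivatives on $Z$ as these branches. We can take $P=h_n\circ\psi_n$, with $n$ large.
\end{proof}

We turn to Siegel discs. Let $f$ be a non-linear entire function. By a \textit{Siegel cycle} we mean a cycle $(z_i)_{i\in\Z/Q\Z}$ of exact period $Q$, with $f(z_i)=z_{i+1}$, whose multiplier is $\exp(2\pi\sqrt{-1}\,\theta)$ for an irrational $\theta$ of bounded type. Such multipliers are dense in the unit circle. By Siegel's theorem, the points $z_i$ lie in disjoint Siegel discs $\Delta_i$. For $0<\rho<1$, let $U_i(\rho)$ be the image of $D_\rho$ under a conformal map from $D_1$ onto $\Delta_i$ that takes $0$ to $z_i$. We call $(U_i(\rho))$ a \textit{cycle of discs}, with \textit{centres} $z_i$. These are Jordan domains with disjoint closures, and $f$ maps $\overline{U_i(\rho)}$ onto $\overline{U_{i+1}(\rho)}$. Every orbit in $\bigcup_i\partial U_i(\rho)$ is dense in this set.

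We rely on the following result, applied to $f^Q$.

\begin{theorem*}[Graczyk and \'Swi\k{a}tek \cite{GS}]
If a holomorphic function has a Siegel disc that is compactly contained in its domain of holomorphy, and the rotation number is of bounded type, then the function has a critical point on the boundary of the Siegel disc.
\end{theorem*}

\begin{lemma}
\label{isolate}
Suppose that the Siegel discs of a Siegel cycle of $f$ are not all contained in $A$. Then there is a cycle of discs, centred at this cycle, whose boundaries do not meet $X(f,A)$.
\end{lemma}

\begin{proof}
Choose $\rho$ so that some $U_i(\rho)$ is not contained in $A$. Then $\partial U_i(\rho)$ has an open arc outside $A$, and every orbit in $\bigcup_j\partial U_j(\rho)$ visits this arc.
\end{proof}

\section{Nested cycles of Siegel discs}
\label{nested}

In this section, we show how adding machines of continua arise. We begin with the satellite bifurcation, in the form that we need.

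\begin{lemma}
\label{bif}
Let $(f_t)$ be a holomorphic family of entire functions, with a cycle $(z_i(t))$ of period $Q$ that depends holomorphically on $t$ near $t_0$. Suppose that its multiplier $\mu(t)$ is not constant, and that $\mu(t_0)$ is a primitive $q$th root of unity, where $q\geq2$. Then there are functions $t(s)$ and $z(s)$, holomorphic near $0$, with $t(0)=t_0$ and $z(0)=z_0(t_0)$, such that $z(s)$ has exact period $qQ$ under $f_{t(s)}$ for all small $s\neq0$. The multiplier of $z(s)$ is either identically $1$, or makes its cycle a Siegel cycle for some arbitrarily small values of $s$.
\end{lemma}

\begin{proof}
Put $G_t=f_t^Q$ and $\Psi(t,z)=(G_t^q(z)-z)/(z-z_0(t))$. Then $\Psi$ is holomorphic, and $\Psi(t,z_0(t))=\mu(t)^q-1$ vanishes at $t_0$, but not identically. So the zero set of $\Psi$ contains a holomorphic curve $s\mapsto(t(s),z(s))$ through $(t_0,z_0(t_0))$ on which $z(s)\neq z_0(t(s))$ for small $s\neq0$.

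For $0<m<q$, the point $z_0(t_0)$ is a simple fixed point of $G_{t_0}^m$. Hence $z_0(t)$ is the only nearby fixed point of $G_t^m$, and $z(s)$ has exact period $q$ under $G_{t(s)}$. Its period under $f_{t(s)}$ is a multiple of $Q$, by continuity, and so equals $qQ$. The multiplier is holomorphic in $s$ and equals $1$ at $s=0$, so the last statement follows from the open mapping theorem.
\end{proof}

Fix $\delta>0$, and call a disc in a cycle of discs \textit{large} if it contains a point at distance more than $\delta$ from its centre. Let $(U_i)$ and $(U_j^*)$ be cycles of discs, for possibly different functions, with periods $Q$ and $qQ$, where $q\geq2$. Reading the indices of the $U_i$ modulo $Q$, we say that $(U_j^*)$ \textit{refines} $(U_i)$ if $\overline{U_j^*}\subset U_j$ for all $j$, and every large $U_i$ contains at least two large $U_j^*$.

\begin{lemma}
\label{refine}
Let $(U_i)$ be a cycle of discs for $f$, with period $Q$ and centres $z_i$, whose closures lie in a bounded open set $\Theta$. Then there exist $\beta>0$ and $N\geq Q$ with the following property. Suppose that $g$ is a non-linear entire function with $|g-f|<\beta$ on $\Theta$, and that $g$ has a Siegel cycle $(z_j^*)$ of period $qQ>N$ such that:
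\begin{itemize}
\item $|z_j^*-z_j|<\beta$ for all $j$; and
\item the Siegel discs of this cycle are not all contained in $\Theta$.
\end{itemize}
Then $g$ has a cycle of discs, with centres $z_j^*$, that refines $(U_i)$.
\end{lemma}

\begin{proof}
Write $U_i=U_i(\rho)$. Choose $\rho_1<\rho$ and $\beta_1>0$ so that $D(z_i,\beta_1)\subset U_i(\rho_1)$ for all $i$, and so that, whenever $U_i$ is large, $|z-z_i|>\delta+2\beta_1$ on some open arc $\alpha_i$ of $\partial U_i(\rho_1)$. Put $C=\bigcup_i\partial U_i(\rho_1)$. Every orbit in the compact set $C$ is dense. So there exists $N\geq Q$ such that, for each $b\in C$ and each arc $\alpha_i$, we have $f^m(b)\in\alpha_i$ for at least two values of $m\in\{0,\ldots,N\}$. Choose $\beta<\beta_1$ so that $|g-f|<\beta$ on $\Theta$ implies that $|g^m-f^m|<\beta_1$ on $C$, for $m\leq N$.

Let $g$ be as in the statement. Since its Siegel discs are not all in $\Theta$, there is a largest $\rho_*\in(0,1)$ for which its discs $U_j^*=U_j^*(\rho_*)$ satisfy $U_j^*\subset U_j(\rho_1)$ for all $j$. Then $\overline{U_j^*}\subset U_j$ and, by maximality, some $\overline{U_l^*}$ contains a point $b\in\partial U_l(\rho_1)$. If $m\leq N$ and $f^m(b)\in\alpha_i$, then $l+m\equiv i \pmod Q$, and the point $g^m(b)\in\overline{U^*_{l+m}}$ is at distance more than $\delta$ from $z_{l+m}^*$. Thus $U_{l+m}^*$ is large. Different values of $m$ give different discs, because $N<qQ$.
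\end{proof}

\begin{lemma}
\label{limit}
For $n\geq0$, let $(U_{n,j})$ be a cycle of discs of period $Q_n$, where $Q_0=1$, the disc $U_{0,0}$ is large, and each cycle refines the one before. Suppose that $f$ is an entire function with
\begin{equation}
\label{shift}
f(\overline{U_{n,j}})\subset U_{n-1,j+1}, \quad\text{for } n\geq1 \text{ and all } j.
\end{equation}
Then the sets $\Lambda_x=\bigcap_n\overline{U_{n,x_n}}$, for $x=(x_n)\in\Sigma$, form an adding machine of continua for $f$.
\end{lemma}

\begin{proof}
Each $\Lambda_x$ is a nested intersection of continua. These sets are disjoint, their union is the compact set $\bigcap_n\bigcup_j\overline{U_{n,j}}$, and $f(\Lambda_x)\subset\Lambda_{x+1}$ by \eqref{shift}. Every large disc contains two large discs of the next cycle, so there are uncountably many $x$ for which all the $U_{n,x_n}$ are large. For these $x$, the diameter of $\Lambda_x$ is at least $\delta$.
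\end{proof}

\section{Separating curves}
\label{separating}

In this section, $P$ is a non-constant polynomial, $T$ is a closed disc disjoint from $A$, and $X_j=X_j(P,A)$. We separate the components of $X_k$ by pulling back a single curve $k$ times. Whenever a preimage reaches $\partial A$, we stop following it and attach a tail instead.

\begin{theorem}
\label{layers}
For each $k\in\N$, there are disjoint closed sets $L_0,\ldots,L_k$ such that:
\begin{enumerate}[(a)]
\item $L_0$ is a tail, disjoint from $A$, which starts in $T$ and does not return to $T$ after leaving it;
\item for $1\leq j\leq k$, we have $L_j\cap A=A\cap P^{-1}(L_{j-1})$, the set $L_j\cap\partial A$ is finite, and $L_j$ is the union of $L_j\cap A$ with disjoint tails that avoid $T$, one at each point of $L_j\cap\partial A$;
\item $L_0\cup\cdots\cup L_k$ is disjoint from $X_k$, and separates any two points that lie in different components of $X_k$.
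\end{enumerate}
\end{theorem}

\begin{proof}
Note that $X_0=A$ and $X_{j+1}=A\cap P^{-1}(X_j)$. The functions $|P^i|^2$ are real analytic on $\partial A$, so $\partial A\setminus X_{j+1}$ has finitely many components. Mark one point in each. For $0\leq j<k$, let $M_j$ consist of the images under $P$ of these marked points, together with the critical values of $P$ outside $X_j$. Then $M_j$ is a finite subset of $\C\setminus X_j$, so the orbit of each point of $M_j$ leaves $A$ after at most $j$ steps. Choose $L_0$ as in (a), passing through the first point outside $A$ of each of these finitely many orbits.

Now define $L_1,\ldots,L_k$ in turn by (b). We check that this is possible. Every point of $A\cap P^{-1}(L_{j-1})$ is mapped into one of the earlier tails by some $P^i$ with $1\leq i\leq j$. These tails lie in finitely many lines, and a non-constant polynomial maps only finitely many points of $\partial A$ into a given line. So $L_j\cap\partial A$ is finite. By induction, $L_j\cap A$ is disjoint from $L_0,\ldots,L_{j-1}$. The new tails can be added one at a time, since the union of $A$, $T$ and the tails already chosen never has a bounded complementary component.

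Put $S_j=L_0\cup\cdots\cup L_j$, so that $S_{j+1}\cap A=A\cap P^{-1}(S_j)$. By induction, $S_j\cap X_j=\emptyset$, and by the choice of $L_0$ we have $M_j\subset S_j$. Also, every point of $L_j$ is joined to infinity by a path in $L_j$. Indeed, for a point of $L_j\cap A$, we lift such a path in $L_{j-1}$, follow the lift until it meets $\partial A$, and continue along a tail.

We prove by induction that $S_j$ separates points in different components of $X_j$. For $j=0$ there is nothing to prove. Assume the statement for some $j<k$, and suppose, for a contradiction, that $x$ and $y$ lie in different components of $X_{j+1}$ but are not separated by $S_{j+1}$. By Lemma \ref{tails}, they are joined by a path $\tau$ in $A\setminus P^{-1}(S_j)$. We may assume that $\tau\subset\inter A\cup\{x,y\}$.

Let $W$ be the component of $\C\setminus S_j$ containing $P(\tau)$. It is simply connected, because all components of $S_j$ are unbounded. By the inductive hypothesis, $Y=W\cap X_j$ is a single component of $X_j$, and so is a full continuum. Thus $W\setminus Y$ is a doubly connected domain, and it contains no critical value of $P$ since $M_j\subset S_j$. Let $W_1$ be the component of $P^{-1}(W)$ containing $\tau$, and put $Y_1=W_1\cap P^{-1}(Y)$. Then $Y_1$ is compact and full, so $W_1\setminus Y_1$ is a connected, finite, unbranched covering of $W\setminus Y$. It is therefore doubly connected, and so $Y_1$ is connected. Note that $x,y\in Y_1$.

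Let $\gamma$ be a simple closed polygon in $\C\setminus X_{j+1}$ that separates $x$ from $y$. For each of the finitely many points $e\in\gamma\cap\partial A$, we form a path from $e$ to infinity. It first runs in $\partial A\setminus X_{j+1}$ to a marked point. The image of that point lies in $S_j$, so the path can then continue to infinity in $P^{-1}(S_j)$. Let $\Pi$ be the union of these paths and $\{\infty\}$. Then $\Pi$ is a closed connected subset of $\widehat\C$ that meets neither $\tau$ nor $P^{-1}(X_j)$.

The set $\Pi\cup(\gamma\cap A)$ does not separate $x$ from $y$, because it is disjoint from $Y_1$. The set $\Pi\cup(\gamma\setminus\inter A)$ does not separate them, because it is disjoint from $\tau$. The intersection of these two sets is $\Pi$. By Janiszewski's theorem, their union does not separate $x$ from $y$. But this union contains $\gamma$, which is a contradiction.
\end{proof}

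\section{Making the curves escape}
\label{escaping}

In this section, we perturb $P$ so that the curves of Theorem \ref{layers} are mapped into a distant trap. We fix $r>0$ throughout.

Given $A$ and a closed disc $T$ disjoint from $A$, we say that a function $g$ \textit{captures} a point $z\in A$ if, for some $m\geq1$,
\[ g^j(z)\in\inter A \text{ for } 0<j<m, \quad\text{and}\quad g^m(z)\in\inter T. \]
The captured points form a relatively open subset of $A$. If $g$ captures every point of a compact set, then so does every function that is uniformly close enough to $g$ on $A$.

\begin{definition*}
A \textit{configuration} $(P,A,T,\Gamma)$ consists of:
\begin{itemize}
\item a disc $A=\overline D_R$ with $R>r$, and a closed disc $T$ of radius $1$ disjoint from $A$;
\item a non-linear polynomial $P$ with no critical points in $A\setminus D_r$; and
\item a compact set $\Gamma\subset A$, with $\Gamma\cap\partial A$ finite, all of whose points are captured by $P$.
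\end{itemize}
A configuration $(P_*,A_*,T_*,\Gamma_*)$ \textit{extends} $(P,A,T,\Gamma)$ if:
\begin{itemize}
\item $\overline D_{R+1}\cup T\subset\inter A_*$ and $P_*(T)\subset\inter T_*$; and
\item $\Gamma_*$ contains $\Gamma$, together with the parts in $A_*$ of disjoint tails at the points of $\Gamma\cap\partial A$, each of which meets $\partial A_*$ once.
\end{itemize}
\end{definition*}

\begin{theorem}
\label{extend}
Let $(P,A,T,\Gamma)$ be a configuration and let $\eps>0$. Let $Z\subset\inter A\setminus D_r$ be a finite set whose points lie in distinct components of $X(P,A)$. Then there is an extension $(P_*,A_*,T_*,\Gamma_*)$ such that:
\begin{enumerate}[(a)]
\item $|P_*-P|<\eps$ on $A$;
\item $P_*=P$ and $P_*'=P'$ on $Z$;
\item $\Gamma_*$ separates any two points of $Z$ in $A_*$.
\end{enumerate}
\end{theorem}

The idea is to map each tail close to the image of its initial point. The tails also contain images of other curves, so we must do this on a \nhd\ of each tail, and the error made elsewhere must be much smaller than the width of that \nhd. The next lemma achieves this.

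\begin{lemma}
\label{channel}
Let $\eta$ be a tail at $\zeta\in\partial A$. For all small $\omega>0$, there are a closed set $\kappa$, consisting of two unbounded curves, and a univalent function $\phi$ on $\C\setminus\kappa$ such that:
\begin{enumerate}[(a)]
\item every point of $\kappa$ is at distance $2\omega$ from $\eta$, and at distance at least $2\omega$ from $A$;
\item $|\phi(z)-\zeta|\leq4\omega$, if $\dist(z,\eta)<2\omega$;
\item $|\phi(z)-z|\leq2\omega^2/\dist(z,\eta)$, if $z\notin\kappa$ and $\dist(z,\eta)\geq2\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a rotation we may assume that $\zeta>0$. Put $t=z-\zeta-2\omega$, and let $\sigma$ be the open vertical segment on which $\operatorname{Re}t=0$ and $|t|<2\omega$. For small $\omega$, this segment divides the set $\{z:\dist(z,\eta)<2\omega\}$ into an unbounded channel $H$ and a cap contained in $D(\zeta,3\omega)$. The set $\kappa=\partial H\setminus\sigma$ consists of two unbounded curves and satisfies (a).

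Off $\overline\sigma$, the equation
\begin{equation}
\label{jouk}
s-\omega^2/s=t
\end{equation}
has two holomorphic solutions $s_+$ and $s_-$, with $|s_-|<\omega<|s_+|$. Since $|t|\leq2|s_+|$, we have
\begin{equation}
\label{splus}
|s_+-t|=\omega^2/|s_+|\leq\min\{\omega,\,2\omega^2/|t|\}.
\end{equation}
The left-hand side of \eqref{jouk} is conformal near the open left half of the circle $\{|s|=\omega\}$. It maps this arc onto $\sigma$, sending nearby points outside the circle to the left of $\sigma$, and nearby points inside it to the right. Hence the function $s$ that equals $s_-$ in $H$, and $s_+$ outside $\overline H$, extends holomorphically across $\sigma$. It is injective, by \eqref{jouk}.

Put $\phi(z)=\zeta+2\omega+s$. In $H\cup\sigma$ we have $|\phi-\zeta|\leq3\omega$, and in the cap we have $|\phi-\zeta|\leq4\omega$, by \eqref{splus}. This gives (b). The point where $t=0$ lies on $\eta$, so $|t|\geq\dist(z,\eta)$, and (c) also follows from \eqref{splus}.
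\end{proof}

\begin{proof}[Proof of Theorem \ref{extend}]
Choose $k\geq1$ so that the points of $Z$ lie in distinct components of $X_k(P,A)$, and let $L_0,\ldots,L_k$ be given by Theorem \ref{layers}. For $\zeta\in L_j\cap\partial A$, let $\eta_\zeta$ be the tail of $L_j$ at $\zeta$, and put $j(\zeta)=j$. At each remaining point $\zeta$ of $\Gamma\cap\partial A$, attach a further tail $\eta_\zeta$, disjoint from $T$ and from all the other tails, and put $j(\zeta)=k$.

Choose $A_*=\overline D_{R_*}$ so large that its interior contains $\overline D_{R+1}\cup T\cup P(A)$, and every tail meets $\partial A_*$ just once, in its final half-line. Let $T_*$ be a closed disc of radius $1$ disjoint from $A_*$, and put
\[ \Gamma_*=\Gamma\cup\Big(A_*\cap\Big(\bigcup_{j=0}^kL_j\cup\bigcup_\zeta\eta_\zeta\Big)\Big). \]
Then (c) holds, and it remains to find $P_*$.

For each $\zeta\in\Gamma\cap\partial A$, choose a closed disc $B_\zeta$, centred at $P(\zeta)$, which either lies in $\inter T$, or lies in $\inter A$ and is captured by $P$. We may assume that $\eps$ is so small that every entire function within $\eps$ of $P$ on $A$ is non-linear, and captures $\Gamma$ and those $B_\zeta$ that lie in $A$.

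Let $C\geq1$ be a Lipschitz constant for $P$ on $\overline D_{R+1}$. We introduce a small parameter $w>0$; all constants implied by $O(\cdot)$ are independent of $w$. Put $w_j=(6C)^{-j}w$, let $N_j$ be the closed $w_j$-\nhd\ of $L_j\cap A_*$, and define
\[ E_0=T\cup N_0, \qquad E_1=A\cup\bigcup_{j=1}^kN_j\cup\bigcup_\zeta(\eta_\zeta\cap A_*). \]
As $w\to0$, these sets decrease to two disjoint full compact sets. So, for small $w$, the sets $\widetilde E_0$ and $\widetilde E_1$ are disjoint, and their union is full.

We first construct a univalent map $\Phi$ near $\widetilde E_1$ that collapses the tails. Let $\kappa_\zeta$ and $\phi_\zeta$ be given by Lemma \ref{channel}, for the tail $\eta_\zeta$ and $\omega=w_{j(\zeta)}$. Let $\phi$ be the composition of the $\phi_\zeta$, in any order. By Lemma \ref{channel}(c), we have $\phi(z)=z+O(w^2)$ on a fixed \nhd\ of $Z$. By Hermite interpolation, there is a polynomial $\psi$ of bounded degree, whose coefficients differ from those of the identity by $O(w^2)$, such that $\Phi=\phi\circ\psi$ fixes each point of $Z$ with derivative $1$.

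Let $\Omega$ be the set of points of $D_{R_*+2}$ at distance more than $w_k/2$ from every $\kappa_\zeta$. Fix $d>0$ so that each $\eta_\zeta$ is at distance more than $4d$ from the other tails, and from $L_j\cap A_*$ whenever $\zeta\notin L_j$. By Lemma \ref{channel}(a), we have $E_1\subset\Omega$ for small $w$. All components of $\C\setminus\Omega$ are unbounded, so in fact $\widetilde E_1\subset\Omega$.

Let $z\in\Omega$. If no tail $\eta_\zeta$ comes within $d$ of $z$, then every factor of $\Phi$ moves the point by $O(w^2)$, and $\Phi(z)=z+O(w^2)$. Otherwise there is exactly one such tail. By Lemma \ref{channel}(b) and (c), the point then stays within $2d$ of $\eta_\zeta$ as the factors are applied, so every factor other than $\phi_\zeta$ moves it by $O(w^2)$. Thus
\begin{equation}
\label{compose}
\Phi(z)=\phi_\zeta(z')+O(w^2), \quad\text{where } z'=z+O(w^2).
\end{equation}
Here $z'\notin\kappa_\zeta$, because $w^2=o(w_k)$. It follows that, for small $w$, the map $\Phi$ is defined and univalent on $\Omega$. Moreover:
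\begin{enumerate}[(i)]
\item $|\Phi(z)-z|\leq2w$, for $z\in A$;
\item $|\Phi(z)-\zeta|\leq w$, for $z\in\eta_\zeta\cap A_*$;
\item $\dist(\Phi(z),L_j\cap A)\leq5w_j$, for $z\in N_j$ and $1\leq j\leq k$.
\end{enumerate}
The first two statements are immediate from \eqref{compose} and Lemma \ref{channel}. For (iii), note that any tail $\eta_\zeta$ within $d$ of $z$ belongs to $L_j$. If there is such a tail and $\dist(z',\eta_\zeta)<2w_j$, then $|\Phi(z)-\zeta|\leq4w_j+O(w^2)$. In all other cases $z$ is not within $w_j$ of a tail of $L_j$. It is therefore within $w_j$ of $L_j\cap A$, and $|\Phi(z)-z|\leq w_j+O(w^2)$.

Now define $g=P\circ\Phi$ near $\widetilde E_1$. Near $\widetilde E_0$, let $g$ be a non-constant affine map taking $\widetilde E_0$ into $\inter T_*$. Then $g=P$ and $g'=P'$ on $Z$. By (i)--(iii) and the maximum principle, $|\Phi|\leq R+2w$ on $\widetilde E_1$. For small $w$, the critical points of $P$ in $\overline D_{R+2w}$ lie in a fixed compact subset of $D_r$, and hence in $\Phi(D_r)$. Since $\Phi$ is univalent, $g$ has no critical points in $(\widetilde E_0\cup\widetilde E_1)\setminus D_r$.

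Recall that $P(L_j\cap A)\subset L_{j-1}\cap\inter A_*$, and note that $5Cw_j<w_{j-1}$. We deduce from (i)--(iii) that, for small $w$, we have $|g-P|<\eps$ on $A$ and
\begin{equation}
\label{chain}
\begin{aligned}
g(T\cup N_0)&\subset\inter T_*,\\
g(N_j)&\subset\inter N_{j-1}\cap\inter A_*, &&\text{for } 1\leq j\leq k,\\
g(\eta_\zeta\cap A_*)&\subset\inter B_\zeta, &&\text{for } \zeta\in\Gamma\cap\partial A.
\end{aligned}
\end{equation}
Fix such a value of $w$. These conditions survive small uniform changes in $g$. So Lemma \ref{runge} gives a polynomial $P_*$, with no critical points in $A_*\setminus D_r$, which satisfies (a), (b) and the inclusions \eqref{chain}.

By the first two lines of \eqref{chain}, $P_*$ captures $T$ and each $L_j\cap A_*$, relative to $A_*$ and $T_*$. By the choice of $\eps$, the orbits of points of $\Gamma$ and of the discs $B_\zeta$ stay in $A$ until they reach $T$, so these points are captured too. The last line of \eqref{chain} accounts for the remaining tails. Thus $(P_*,A_*,T_*,\Gamma_*)$ is a configuration with the required properties.
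\end{proof}

\section{Wandering components of $K(f)$}
\label{wandering}

In this section, we prove Theorem \ref{precise}, and deduce Theorems \ref{main} and \ref{dense}. Let $h$, $r$ and $\eps$ be as in Theorem \ref{precise}, and put $\Theta=D(r+3,1)$.

We call a configuration $(P,A,T,\Gamma)$ \textit{shielded} if $\overline\Theta\subset\inter A$ and no component of $A\setminus\Gamma$ meets both $\overline D_r$ and $\Theta$. By Lemma \ref{tails}, every extension of a shielded configuration is shielded.

\begin{lemma}
\label{exit}
Let $(P,A,T,\Gamma)$ be shielded, and suppose that $P$ has a Siegel cycle in $\Theta$. Then the Siegel discs of this cycle are not all contained in $A$, and the points of the cycle lie in distinct components of $X(P,A)$.
\end{lemma}

\begin{proof}
Suppose that the Siegel discs $\Delta_i$ all lie in $A$. Then each $\overline{\Delta_i}$ is a connected subset of $X(P,A)$, and so does not meet $\Gamma$. Since it meets $\Theta$, it lies in $A\setminus\overline D_r$, where $P$ has no critical points. This contradicts the theorem of Graczyk and \'Swi\k{a}tek. The second statement now follows from Lemma \ref{isolate}.
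\end{proof}

We also note how to change a multiplier. Let $(z_i)$ be a cycle of a polynomial $P$, with multiplier $\mu\neq0$. Choose a polynomial $p$ that vanishes on the cycle, with $p'(z_0)=P'(z_0)$ and $p'(z_i)=0$ for $i\neq0$. Then
\begin{equation}
\label{mult}
P+tp \text{ has the same cycle, with multiplier } (1+t)\mu.
\end{equation}

\begin{proof}[Proof of Theorem \ref{precise}]
We construct shielded configurations $(P_n,A_n,T_n,\Gamma_n)$, each extending the one before, and cycles of discs $(U_{n,j})$ for $P_n$, of period $Q_n$ and with closures in $\Theta$, each refining the one before.

To start, choose $a\in(0,1/2)$ so that $h'(z)\neq0$ for $r\leq|z|\leq r+a$, and put
\[ A_0=\overline D_{r+5}, \qquad T_0=\overline{D(r+7,1)}, \qquad \Gamma_0=\{z\in A_0:\operatorname{Re}z=r+1\}. \]
Let $g=h$ near $\overline D_{r+a}$. Near $\Gamma_0$, let $g$ be a non-constant affine map taking $\Gamma_0$ into $\inter T_0$. Near $\overline{D(r+3,1/2)}$, let $g$ be a rotation about $r+3$ with rotation number of bounded type. Lemma \ref{runge}, with $Z=\{r+3\}$, gives a polynomial $P_0$ with no critical points in $A_0\setminus D_r$, with the same multiplier as $g$ at the fixed point $r+3$, and with
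\[ P_0(\Gamma_0)\subset\inter T_0, \qquad |P_0-h|<a\eps/4 \text{ on } \overline D_{r+a}. \]
It is non-linear, since no isometry maps $\Gamma_0$ into $T_0$. So $(P_0,A_0,T_0,\Gamma_0)$ is a shielded configuration. Let $U_{0,0}$ be an invariant disc, with centre $r+3$ and closure in $\Theta$, and fix $\delta$ so that this disc is large.

Suppose that stage $n$ has been constructed. Let $\beta$ and $N$ be given by Lemma \ref{refine}, for $P_n$ and $(U_{n,j})$. Choose $\eps_n\in(0,\beta)$, with $\eps_0<a\eps/8$ and $\eps_n\leq\eps_{n-1}/2$, so that every entire function $f$ with $|f-P_n|\leq2\eps_n$ on $A_n$ has the following properties:
\begin{enumerate}[(i)]
\item $f$ is non-linear, and captures $\Gamma_n$ relative to $A_n$ and $T_n$;
\item if $n\geq1$, then $f(T_{n-1})\subset\inter T_n$ and $f(\overline{U_{n,j}})\subset U_{n-1,j+1}$ for all $j$.
\end{enumerate}

Use \eqref{mult} to change the multiplier of the Siegel cycle of $P_n$ to a primitive $q$th root of unity, with $qQ_n>N$. Then apply Lemma \ref{bif} to the family in \eqref{mult}. This yields a cycle of period $qQ_n$ which is either a Siegel cycle or has multiplier $1$. In the latter case, a further use of \eqref{mult} makes it a Siegel cycle. Each of these changes can be made as small as we please on a \nhd\ of $A_n$. We thus obtain a polynomial $\widehat P$ such that:
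\begin{itemize}
\item $|\widehat P-P_n|<\eps_n/2$ on $A_n$;
\item $(\widehat P,A_n,T_n,\Gamma_n)$ is a shielded configuration; and
\item $\widehat P$ has a Siegel cycle $Z\subset\Theta$, of period $Q_{n+1}=qQ_n$, whose $j$th point is within $\beta$ of the centre of $U_{n,j}$.
\end{itemize}
By Lemma \ref{exit}, we may apply Theorem \ref{extend} to $\widehat P$ and $Z$. We obtain an extension $(P_{n+1},A_{n+1},T_{n+1},\Gamma_{n+1})$, with $|P_{n+1}-P_n|<\eps_n$ on $A_n$, such that $Z$ is a Siegel cycle of $P_{n+1}$ and $\Gamma_{n+1}$ separates its points in $A_{n+1}$. By Lemma \ref{exit} again, the Siegel discs of this cycle are not all contained in $\Theta$. So Lemma \ref{refine} gives a cycle of discs $(U_{n+1,j})$ that refines $(U_{n,j})$. The closures of these discs are connected subsets of $X(P_{n+1},A_{n+1})$, and so avoid $\Gamma_{n+1}$. Hence $\Gamma_{n+1}$ separates any two of these closures in $A_{n+1}$. This completes the construction.

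The discs $A_n$ exhaust the plane, so $(P_n)$ converges locally uniformly to an entire function $f$, and $|f-P_n|\leq2\eps_n$ on $A_n$. Thus (i) and (ii) hold for $f$, for every $n$. By Lemma \ref{limit}, $f$ has an adding machine of continua $\Lambda_x=\bigcap_n\overline{U_{n,x_n}}$. We have $|f-h|<a\eps/2$ on $\overline D_{r+a}$, which gives part (a) by Cauchy's estimate. Part (b) follows from Hurwitz's theorem. Since $f$ maps $T_n$ into $T_{n+1}$, and both have radius $1$, we have $|f'|\leq1$ at the centres of these discs. The centres tend to infinity and $f$ is non-linear, so $f$ is transcendental.

It remains to prove part (c). By (ii), the iterates of $f$ tend to infinity uniformly on each $T_n$. So, by (i), each $\Gamma_n$ lies in $I(f)\cap F(f)$. Let $x\neq y$, and fix $n\geq1$ with $x_n\neq y_n$. Put $S_n=\Gamma_n$. For $m\geq n$, form $S_{m+1}\subset\Gamma_{m+1}$ by adding to $S_m$ the parts in $A_{m+1}$ of the tails at the points of $S_m\cap\partial A_m$. Then $S_{m+1}\cap A_m=S_m$, so $S=\bigcup_{m\geq n}S_m$ is a closed subset of $I(f)\cap F(f)$. By Lemma \ref{tails} and induction, $S_m$ separates $\overline{U_{n,x_n}}$ from $\overline{U_{n,y_n}}$ in $A_m$. Every path lies in some $A_m$, so $S$ separates these two sets in $\C$. They contain $\Lambda_x$ and $\Lambda_y$ respectively, and the proof is complete.
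\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dense}]
Let $f$ be given by Theorem \ref{precise}. Each $\Lambda_x$ lies in a component $K_x$ of $K(f)$, and these components are all different, by part (c). We have $f^n(K_x)\subset K_{x+n}$, and the elements $x+n$ of $\Sigma$ are distinct because $Q_m\to\infty$. So every $K_x$ is wandering, and uncountably many of them are not singletons.

If $K_x$ met a Fatou component, then it would contain that component, which would be a wandering domain in $K(f)$. This is impossible, since on every wandering domain some subsequence of the iterates tends to infinity \cite[Theorem 1.2]{PRW}; see also \cite{DPU, Ye}. Thus $K_x\subset J(f)$.

Theorem \ref{main} follows on taking $h(z)=z$ and $r=\eps=1$. For Theorem \ref{dense}, note that non-constant functions are dense among entire functions, and that for such a function $h$ we can take $r$ arbitrarily large and $\eps$ arbitrarily small.
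\end{proof}

\section{Periodic continua of exponential maps}
\label{exponential}

In this section, we prove Theorem \ref{expthm}. Write $f_\lambda(z)=\lambda e^z$, for $\lambda\neq0$. These functions have no critical points. So, by the theorem of Graczyk and \'Swi\k{a}tek, the Siegel discs of all their Siegel cycles are unbounded.

Every cycle of immediate parabolic basins contains a singular value \cite[Theorem 7]{B}, and the only singular value of $f_\lambda$ is $0$. Hence, if $f_\lambda$ has a parabolic cycle, then there is exactly one such cycle of basins, and it contains $0$.

\begin{lemma}
\label{parabolic}
Suppose that $f=f_\lambda$ has a parabolic cycle. Then every periodic continuum $C$ that does not meet this cycle is a single repelling periodic point.
\end{lemma}

\begin{proof}
Suppose that $f^k(C)\subset C$, and put $G=f^k$. The compact set $C'=\bigcup_jf^j(C)$ meets neither the cycle nor its basin, since otherwise the closed set $C$ would meet the cycle.

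The Fatou component $U$ containing $0$ is periodic, and $f^{-1}(U)$ is connected and contains a half-plane. So $U$ is unbounded, since a bounded Fatou component is mapped onto a bounded one. It follows that $0$ can be joined to infinity by a curve that avoids $C'$. Each connected set $f^j(C)$ lies in a single component of the preimage of the complement of this curve. Hence $f$ is injective on each $f^j(C)$, and $G$ is injective on $C$.

Let $\Omega$ be the complement of the closure of the orbit of $0$. Then $f:f^{-1}(\Omega)\to\Omega$ is a covering, and $C'\subset f^{-1}(\Omega)\subsetneq\Omega$. So $f$ uniformly expands the hyperbolic metric of $\Omega$ near $C'$. Now $G$ is a homeomorphism of the continuum $C_\infty=\bigcap_nG^n(C)$, and its inverse uniformly contracts small hyperbolic distances. Cover $C_\infty$ by finitely many small subsets. Their images under the $n$th iterate of this inverse still cover $C_\infty$, and have diameters tending to $0$. So $C_\infty$ is a single point, which is a repelling fixed point of $G$. The sets $G^n(C)$ shrink to this point, so they eventually equal it. Since $G$ is injective on $C$, the result follows.
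\end{proof}

Let $\mathcal R_n$ be the set of $\lambda\neq0$ with the following property: if $1\leq k\leq n$, and $C\subset X(f_\lambda,\overline D_n)$ is a continuum with $f_\lambda^k(C)\subset C$, then $C$ is a single repelling periodic point. We put $\mathcal R_0=\C\setminus\{0\}$.

\begin{lemma}
\label{open}
Each set $\mathcal R_n$ is open.
\end{lemma}

\begin{proof}
Suppose that $\lambda_m\to\lambda\in\mathcal R_n$, where each $\lambda_m$ lies outside $\mathcal R_n$ because of a continuum $C_m$. Passing to a subsequence, we may assume that $k$ does not depend on $m$, and that $C_m\to C$ in the Hausdorff metric. Then $C\subset X(f_\lambda,\overline D_n)$ and $f_\lambda^k(C)\subset C$, so $C$ is a repelling fixed point of $f_\lambda^k$. For large $m$, the map $f_{\lambda_m}^k$ expands Euclidean distances by a factor greater than $1$ on a fixed disc about this point, and that disc contains $C_m$. So $C_m$ is a single repelling periodic point, which is a contradiction.
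\end{proof}

\begin{proof}[Proof of Theorem \ref{expthm}]
If $\lambda=\mu e^{-\mu}$, then $\mu$ is a fixed point of $f_\lambda$ with multiplier $\mu$. So we can choose $\lambda_0$ for which $f_{\lambda_0}$ has a Siegel cycle of period $1$, whose multiplier is a non-constant function of $\lambda$. Let $U_{0,0}$ be an invariant disc centred at this fixed point, fix $\delta$ so that it is large, and let $\Theta$ be a bounded \nhd\ of its closure.

Suppose that $f_{\lambda_n}$ has a cycle of discs $(U_{n,j})$ of period $Q_n\geq2^n$, with closures in $\Theta$, whose centres have a non-constant multiplier as $\lambda$ varies. Suppose also that we have chosen a closed disc $\mathcal D_n\subset\C\setminus\{0\}$, with centre $\lambda_n$ and radius at most $2^{-n}$. Let $\beta$ and $N$ be given by Lemma \ref{refine}.

By Lemma \ref{isolate}, the points of the Siegel cycle lie in disjoint Jordan domains whose boundaries avoid $X(f_{\lambda_n},\overline D_n)$. For $\lambda$ near $\lambda_n$, these boundaries avoid $X(f_\lambda,\overline D_n)$, so they separate the points of the continued cycle in the same way. Choose such a parameter $\lambda'\in\inter\mathcal D_n$, as close to $\lambda_n$ as we please, at which the multiplier is a primitive $q$th root of unity with $qQ_n>N$.

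We claim that $\lambda'\in\mathcal R_n$. Suppose that $C\subset X(f_{\lambda'},\overline D_n)$ is a continuum with $f_{\lambda'}^k(C)\subset C$, where $1\leq k\leq n<Q_n$. If $C$ contained one point of the parabolic cycle, then it would contain two, and so would meet one of the Jordan curves. Thus $C$ misses the cycle, and the claim follows from Lemma \ref{parabolic}.

Now apply Lemma \ref{bif} to the exponential family at $\lambda'$. The function $t(s)$ is not constant, because the fixed points of $f_{\lambda'}^{qQ_n}$ are isolated. As there is only one cycle of parabolic basins, each point of the parabolic cycle is a fixed point of $f_{\lambda'}^{qQ_n}$ of multiplicity $q+1$; see \cite[Section 10]{Mil}. For small $s\neq0$, it splits into one point of the old cycle and $q$ points of the new one. These $q+1$ fixed points must be simple, so the multiplier of the new cycle is not identically $1$.

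Hence there is a parameter $\lambda_{n+1}$, arbitrarily close to $\lambda'$, at which the new cycle is a Siegel cycle, of period $Q_{n+1}=qQ_n$, with non-constant multiplier. By Lemma \ref{open}, we can take $\lambda_{n+1}\in\mathcal R_n\cap\inter\mathcal D_n$. The new Siegel discs are unbounded. So, if $\lambda'$ and $\lambda_{n+1}$ are close enough to $\lambda_n$, Lemma \ref{refine} gives a cycle of discs $(U_{n+1,j})$ that refines $(U_{n,j})$. Choose a closed disc $\mathcal D_{n+1}\subset\mathcal R_n\cap\mathcal D_n$, with centre $\lambda_{n+1}$ and radius at most $2^{-n-1}$, such that
\[ f_\lambda(\overline{U_{n+1,j}})\subset U_{n,j+1}, \quad\text{for } \lambda\in\mathcal D_{n+1} \text{ and all } j. \]

Let $\lambda$ be the common point of the discs $\mathcal D_n$. By Lemma \ref{limit}, $f_\lambda$ has an adding machine of continua, so $K(f_\lambda)$ is not totally disconnected. Every periodic continuum of $f_\lambda$ lies in $X(f_\lambda,\overline D_n)$ for all large $n$. Since $\lambda\in\mathcal R_n$ for every $n$, such a continuum is a single repelling periodic point.
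\end{proof}

\textit{Remark.} For this function and all large $R$, the compact set $X(f_\lambda,\overline D_R)$ is not totally disconnected, although each of its periodic components is a singleton. So the Branner--Hubbard criterion also fails if we replace $K(f)$ by the set of points whose orbits stay in a fixed disc.

\end{document}
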